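\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\e}{{\varepsilon}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\rd}{{\rr^d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\indiq}{{{\bf 1}}}

\begin{document}

\title[A short proof of the Fournier--Guillin estimates]
{A short proof of the Fournier--Guillin estimates for the empirical measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fournier and Guillin established moment and concentration bounds for the transport cost of
order $p>0$ between a probability measure on $\rr^d$ and its empirical measure.
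We give a short and self-contained proof of both results. The cost is bounded by a centered
empirical mean plus a weighted sum of the masses that the sample fails to put in some cubes.
This sum involves only lower tails of binomial variables, and one deterministic
series controls both its mean and its deviations. The compact case needs no separate
treatment, and we use no annuli, Poissonization or martingales.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Notation}

Fix $d\geq 1$ and $p>0$, and let $\mu$ belong to the set $\cP(\rd)$ of probability measures
on $\rd$. Given independent random variables $X_1,X_2,\dots$ with law $\mu$, we write
$\mu_N:=N^{-1}\sum_{i=1}^N\delta_{X_i}$. The quantity under study is $\cT_p(\mu_N,\mu)$, where
$$
\cT_p(\mu,\nu):=\inf\Big\{\int |x-y|^p\,\xi(dx,dy)\;:\;\xi \hbox{ is a coupling of $\mu$ and $\nu$}\Big\}
$$
and $|\cdot|$ is the Euclidean norm. The assumptions on $\mu$ are expressed through
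$$
M_q(\mu):=\int|x|^q\mu(dx)\quad\hbox{and}\quad
\cE_{\alpha,\gamma}(\mu):=\int e^{\gamma|x|^\alpha}\mu(dx).
$$
We define a rate $R(n)$ for real $n\geq1$, a function $h(x)$ for $x>0$ and a critical
exponent $q_*\leq 2p$ by the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & R(n) & h(x) & q_*\\ \hline
p>d/2 & n^{-1/2} & x^2 & 2p\\
p=d/2 & n^{-1/2}\log(1+n) & (x/\log(2+1/x))^2 & 2p\\
p<d/2 & n^{-p/d} & x^{d/p} & dp/(d-p)
\end{array}
$$
The positive constants $C$ and $c$ may change from line to line.

\subsection{Moment estimates}

The first result is \cite[Theorem 1]{fg}.

\begin{thm}\label{mom}
Let $q>p$ with $q\ne q_*$. There is $C$, depending only on $p,d,q$, such that for every
$\mu\in\cP(\rd)$ with $M_q(\mu)<\infty$ and every $N\geq1$,
$$
\E[\cT_p(\mu_N,\mu)]\leq C\,M_q(\mu)^{p/q}\big(R(N)+N^{-(q-p)/q}\big).
$$
\end{thm}

When $p<d/2$, the excluded value is printed as $d/(d-p)$ in the statement of \cite{fg}.
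This is a misprint: the proof there excludes $dp/(d-p)$, and the estimate is false for that
value. To see this, take $q=dp/(d-p)$ and $J\geq 1$. Let $\mu$ spread the mass $m_j=2^{-jq}/J$
uniformly on $A_j=\{2^j\leq|x|<2^{j+1}\}$ for $j=1,\dots,J$, and put the rest at $0$, so that
$M_q(\mu)\leq2^q$. Let $N\geq1/m_J$ and $r_j=c\,2^j(Nm_j)^{-1/d}$, with $c=c(p,d)$ small.
A ball of radius $r_j$ centered in $A_j$ has mass at most $1/(2N)$, so it misses the sample
with probability at least $1/2$. Since $\cT_p(\mu_N,\mu)\geq\int\min_i|x-X_i|^p\mu(dx)$, we get
$\E[\cT_p(\mu_N,\mu)]\geq\frac12\sum_jm_jr_j^p=\frac12c^p(J/N)^{p/d}$, with $J$ arbitrary.

\subsection{Concentration inequalities}

The second result contains \cite[Theorem 2]{fg}.

\begin{thm}\label{dev}
Suppose that $\mu\in\cP(\rd)$ satisfies one of the conditions
\begin{align}
&\cE_{\alpha,\gamma}(\mu)<\infty\quad\hbox{for some $\alpha\geq p$ and $\gamma>0$,}\label{h1}\\
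&\cE_{\alpha,\gamma}(\mu)<\infty\quad\hbox{for some $\alpha\in(0,p)$ and $\gamma>0$,}\label{h2}\\
&M_q(\mu)<\infty\quad\hbox{for some $q>2p$.}\label{h3}
\end{align}
For every $N\geq1$ and $x>0$, we have
$$
\P(\cT_p(\mu_N,\mu)\geq x)\leq Ce^{-cNh(x)}\indiq_{\{x\leq1\}}+b(N,x),
$$
where
$$
b(N,x)=C\left\{\begin{array}{ll}
\exp(-cNx^{\alpha/p})\indiq_{\{x>1\}}&\hbox{under \eqref{h1},}\\[3pt]
\exp(-c(Nx)^{\alpha/p})&\hbox{under \eqref{h2},}\\[3pt]
N(Nx)^{-q/p}&\hbox{under \eqref{h3}.}
\end{array}\right.
$$
Besides $p$ and $d$, the constants depend only on $\alpha,\gamma,\cE_{\alpha,\gamma}(\mu)$ in
the first two cases, and on $q,M_q(\mu)$ in the third.
\end{thm}

\begin{rk}
In \cite{fg}, the case $\alpha=p$ is left out, and $b(N,x)$ involves $\alpha-\e$ instead of
$\alpha$ (under \eqref{h2}, for $x\leq1$) and $q-\e$ instead of $q$ (under \eqref{h3}).
Those bounds follow from the present ones if $Nx\geq1$, and are trivial if $Nx<1$.
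The sharper form stated here is due to Larsson-Park-Wiesel \cite{lpw}.
Only the proof is new.
\end{rk}

\subsection{Comments}

Bounding a transport cost by the discrepancies on nested partitions is a classical idea, see
Ajtai-Koml\'os-Tusn\'ady \cite{akt}, Dereich-Scheutzow-Schottstedt \cite{dss},
Boissard-Le Gouic \cite{blg} and Weed-Bach \cite{wb}. The proofs of Theorem \ref{mom} that
we know apply it to bounded sets, glue together couplings built on annuli, and estimate a
double series over annuli and scales, see \cite{fg}, Lei \cite{lei} and Fournier \cite{f}.

Theorem \ref{dev} has required much more work. In \cite{fg}, the compact case (Proposition 10)
is obtained by Poissonization and depoissonization. The masses of the annuli are then handled
by a long study of binomial tails (Lemma 13), and the local estimates are summed.
For bounded supports, McDiarmid's inequality gives a quick alternative \cite{wb}.
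The later proofs in the unbounded case keep the annuli and use parts of \cite{fg}.
Dedecker-Merlev\`ede \cite{dm}, who consider polynomial moments, start from its coupling lemmas.
Larsson-Park-Wiesel \cite{lpw} combine its Proposition 10 with bounds on self-normalized
empirical processes. Dedecker-Fischer-Michel \cite{dfm}, who work in metric spaces, rely on
Rosenthal's inequality with optimal constants and, for exponential moments, on its Lemma 13.

Our proof rests on two observations.

(a) Triadic cubes, unlike dyadic ones, can be centered at the origin at every scale. A single
greedy matching then covers all of $\rd$. We are left with one series $S(n)$, indexed by the
scales, which is estimated by H\"older's inequality.

(b) In each cube that does not contain the origin, we write $|t|=2t_+-t$ for
$t=\mu(Q)-\mu_N(Q)$. The linear terms add up to one centered empirical mean. The deficits $t_+$
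are bounded by $\mu(Q)$ and are sub-Gaussian with variance factor $\mu(Q)/N$, however small
$\mu(Q)$ is. By Jensen's inequality, their weighted sum exceeds $2S(n)$ with probability at most
$2e^{-N/n}$. The computation made for Theorem \ref{mom} thus also yields the term $e^{-cNh(x)}$.

The closest earlier works are \cite{lpw} and \cite{dfm}. The idea of letting a one-sided
deviation of a single empirical mean carry the effect of the tails of $\mu$ is in \cite{lpw};
here it is used at all scales, so that the compact case is no longer an input.
For bounded supports, it is shown in \cite{dfm}, cube by cube, that the $L^r$ norm of the
cost is controlled by the rate at sample size $N/r$. Lemma \ref{deficit} is an exponential
version of this, in which keeping only the deficits removes the non-Gaussian term of Rosenthal's
inequality. Finally, the use of a moment as a weight in Lemma \ref{series} is in the spirit of
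Horowitz-Karandikar \cite{hk}, and Lemma \ref{scalar} is the usual truncation argument of
Fuk-Nagaev \cite{fn}. None of the results of these papers is used below.

\subsection{Plan of the paper}

Section \ref{coupling} contains the deterministic bound on $\cT_p$. We deduce
Theorem \ref{mom} from it in Section \ref{moments} and Theorem \ref{dev} in Section \ref{conc}.

\section{Coupling}\label{coupling}

\begin{nota}
For $k\in\zz$ and $z\in\zz^d$, let $Q_{k,z}:=3^k(z+[-\frac12,\frac12)^d)$. The cubes of level $k$
form a partition of $\rd$ which refines that of level $k+1$, and the central cubes $Q_{k,0}$
increase to $\rd$. Let $w_k:=(3^{k+1}\sqrt d)^p$, the $p$-th power of the diameter of a cube of
level $k+1$. We set
$$
g(x):=\sum_{k\in\zz}w_k\indiq_{\{x\notin Q_{k,0}\}}\quad\hbox{and}\quad
\cD(\mu,\nu):=\sum_{k\in\zz}w_k\sum_{z\ne0}\big(\mu(Q_{k,z})-\nu(Q_{k,z})\big)_+.
$$
\end{nota}

Since $x\notin Q_{k,0}$ forces $3^k\leq2|x|$, we have, with $C$ depending only on $p,d$,
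\begin{equation}\label{gbound}
0\leq g(x)\leq C|x|^p\quad\hbox{and}\quad \cD(\mu,\nu)\leq\int g\,d\mu\leq CM_p(\mu).
\end{equation}

\begin{lem}\label{key}
If $\mu,\nu\in\cP(\rd)$ have finite moments of order $p$, then
$$
\cT_p(\mu,\nu)\leq2\cD(\mu,\nu)+\int g\,d(\nu-\mu).
$$
\end{lem}

\begin{proof}
Fix $k_0\in\zz$. We match $\mu$ and $\nu$ greedily, at the successive levels $k=k_0,k_0+1,\dots$
In each cube $Q$ of level $k$, let $\mu',\nu'$ be the restrictions to $Q$ of the parts of $\mu,\nu$
not yet matched. We add $\mu'\otimes\nu'/\max\{\mu'(Q),\nu'(Q)\}$ to the transport plan
(nothing if both masses vanish). This uses up one of $\mu',\nu'$ and an equal mass of the other.

The partitions being nested, no mass has entered or left $Q$ so far. Hence, with
$\Delta_z:=\mu(Q_{k,z})-\nu(Q_{k,z})$, the total mass still unmatched after level $k$ is
$u_k=\sum_z(\Delta_z)_+$. As $\Delta_0=-\sum_{z\ne0}\Delta_z$,
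\begin{equation}\label{uk}
u_k\leq\sum_{z\ne0}|\Delta_z|=2\sum_{z\ne0}(\Delta_z)_++(\nu-\mu)(Q_{k,0}^c).
\end{equation}
In particular $u_k\leq(\mu+\nu)(Q_{k,0}^c)\to0$ as $k\to\infty$, so the resulting plan is a coupling
of $\mu$ and $\nu$. Level $k_0$ costs at most $w_{k_0-1}$, and level $k+1$ costs at most $w_ku_k$.
Letting $k_0\to-\infty$, we obtain $\cT_p(\mu,\nu)\leq\sum_{k\in\zz}w_ku_k$.
We conclude by \eqref{uk}; all the series converge absolutely by \eqref{gbound}.
\end{proof}

We will apply this with $\nu=\mu_N$, in the form
\begin{equation}\label{split}
\cT_p(\mu_N,\mu)\leq2\cD(\mu,\mu_N)+U_N,\quad\hbox{where}\quad
U_N:=\frac1N\sum_{i=1}^Ng(X_i)-\int g\,d\mu.
\end{equation}

\section{Moment estimates}\label{moments}

For real $n\geq1$, we put $\sigma_n(u):=\min\{u,\sqrt{u/n}\}$ and
$$
S(n):=\sum_{k\in\zz}w_k\sum_{z\ne0}\sigma_n(\mu(Q_{k,z})).
$$
Both theorems depend on the following estimate.

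\begin{lem}\label{series}
Let $q>p$ with $q\ne q_*$, and assume that $M_q(\mu)\leq M$. There is $C$, depending only on
$p,d,q,M$, such that $S(n)\leq C(R(n)+n^{-(q-p)/q})$ for all $n\geq1$.
\end{lem}

\begin{proof}
Let $\theta\in(0,1/2]$ satisfy $\theta<q/(q+d)$, which means that $s:=q(1-\theta)/\theta>d$.

\smallskip

{\bf Step 1.} We bound $S_k:=\sum_{z\ne0}\sigma_n(\mu(Q_{k,z}))$. If $z\ne0$ and $x\in Q_{k,z}$,
then $3^k|z|_\infty\leq2|x|$, whence
$$
\sum_{z\ne0}(1+3^k|z|_\infty)^q\mu(Q_{k,z})\leq\int(1+2|x|)^q\mu(dx)\leq C.
$$
Since $\sigma_n(u)\leq u$, this gives $S_k\leq C\min\{1,3^{-qk}\}$. Since also
$\sigma_n(u)\leq n^{-\theta}u^{1-\theta}$, H\"older's inequality gives
$$
S_k\leq Cn^{-\theta}\Big(\sum_{z\ne0}(1+3^k|z|_\infty)^{-s}\Big)^\theta
\leq Cn^{-\theta}\left\{\begin{array}{ll}3^{-kd\theta}&\hbox{if $k\leq0$,}\\[2pt]
3^{-kq(1-\theta)}&\hbox{if $k\geq0$.}\end{array}\right.
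$$
Here we used that $s>d$, comparing the sum with an integral if $k\leq0$ and with
$3^{-ks}\sum_{z\neq0}|z|_\infty^{-s}$ if $k\geq 0$. Summing over $k=-j$ and over $k=j$, we find
$$
S(n)\leq C\,\Sigma(p,d)+C\,\Sigma(q-p,q),\quad\hbox{where}\quad
\Sigma(a,m):=\sum_{j\geq0}3^{-aj}\min\{1,(3^{mj}/n)^\theta\}.
$$
Cutting this last sum at $3^{mj}=n$ leaves two geometric series. Thus
$\Sigma(a,m)\leq Cn^{-\min\{\theta,a/m\}}$, with an extra factor $\log(1+n)$ if $\theta=a/m$.

\smallskip

{\bf Step 2.} It remains to choose $\theta$. Note that $n^{-1/2}+n^{-p/d}\leq CR(n)$ in all cases.

If $q>d$, we take $\theta=1/2$. Then $\Sigma(p,d)\leq CR(n)$. Moreover $(q-p)/q\ne1/2$, because
$q=2p>d$ would mean $q=q_*$. Hence $\Sigma(q-p,q)\leq C(n^{-1/2}+n^{-(q-p)/q})$.

If $q\leq d$, then $p/d\ne(q-p)/q$, because equality would give $q=dp/(d-p)\leq d$, so $p\leq d/2$
and $q=q_*$. The mediant $q/(q+d)\leq 1/2$ of these two fractions thus lies strictly between them.
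Call $\tau$ the smaller fraction and take $\theta\in(\tau,q/(q+d))$. Both sums are then at most
$Cn^{-\tau}\leq C(n^{-p/d}+n^{-(q-p)/q})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mom}]
Discarding the case $\mu=\delta_0$ and dilating, we may take $M_q(\mu)=1$. For any cube $Q$, the
variable $\mu_N(Q)$ is nonnegative, with mean $\mu(Q)$ and variance at most $\mu(Q)/N$, so that
$\E[(\mu(Q)-\mu_N(Q))_+]\leq\sigma_N(\mu(Q))$. As $\E[U_N]=0$, \eqref{split} yields
$\E[\cT_p(\mu_N,\mu)]\leq2S(N)$, and Lemma \ref{series} applies.
\end{proof}

\section{Concentration inequalities}\label{conc}

We give one lemma for each term of \eqref{split}.

\begin{lem}\label{deficit}
If $M_p(\mu)<\infty$, then for all $N\geq1$ and all real $n\geq1$,
$$
\P\big(\cD(\mu,\mu_N)>2S(n)\big)\leq2e^{-N/n}.
$$
\end{lem}

\begin{proof}
Set $m:=N/n$. For a cube $Q$ with $u:=\mu(Q)>0$, let $V_Q:=(u-\mu_N(Q))_+/\sigma_n(u)$.
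We claim that $\E[e^{mV_Q}]\leq2e^m$. If $\sigma_n(u)=u$, this is clear, since $V_Q\leq1$.
Otherwise $\sigma_n(u)^2=u/n$. With $\lambda:=m/\sigma_n(u)$, and because
$e^{-t}-1+t\leq t^2/2$ for $t\geq0$,
$$
\E\big[e^{\lambda(u-\mu_N(Q))}\big]=e^{\lambda u}\big(1+u(e^{-\lambda/N}-1)\big)^N
\leq e^{\lambda^2u/(2N)}=e^{m/2}.
$$
Hence $\E[e^{mV_Q}]\leq1+e^{m/2}$, and the claim follows.

We have $S(n)\leq\int g\,d\mu<\infty$, and we may assume that $S(n)>0$, since otherwise
$\cD(\mu,\mu_N)=0$. Then $\cD(\mu,\mu_N)/S(n)$ is a convex combination of the $V_Q$, with
deterministic weights. By Jensen's inequality, $\E[\exp(m\cD(\mu,\mu_N)/S(n))]\leq2e^m$, and
Markov's inequality ends the proof.
\end{proof}

\begin{lem}\label{scalar}
Let $Y,Y_1,Y_2,\dots$ be i.i.d.\ and nonnegative. Let $\psi:[0,\infty)\to[0,\infty)$ be concave,
with $\E[Y^2e^{\psi(Y)}]\leq K$ for some $K\in(0,\infty)$. For all $N\geq1$ and $y,t>0$,
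$$
\P\Big(\frac1N\sum_{i=1}^NY_i-\E[Y]\geq y\Big)\leq e^{-Ny^2/(2K)}+e^{-Ny\psi(t)/(2t)}+N\P(Y>t).
$$
\end{lem}

\begin{proof}
Let $\lambda:=\min\{y/K,\psi(t)/t\}$. By concavity, $\lambda u\leq\psi(u)$ for $u\in[0,t]$.
As $e^v\leq1+v+v^2e^v/2$ for $v\geq0$,
$$
\E\big[\exp(\lambda Y\indiq_{\{Y\leq t\}})\big]\leq1+\lambda\E[Y]+\lambda^2K/2
\leq\exp(\lambda\E[Y]+\lambda y/2).
$$
By Markov's inequality, the mean of $Y_1\indiq_{\{Y_1\leq t\}},\dots,Y_N\indiq_{\{Y_N\leq t\}}$ is at
least $\E[Y]+y$ with probability at most $e^{-N\lambda y/2}$. It differs from the mean of
$Y_1,\dots,Y_N$ with probability at most $N\P(Y>t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dev}]
By \eqref{split}, it suffices to bound $\P(\cD(\mu,\mu_N)\geq x/4)$ and $\P(U_N\geq x/2)$.
We will use that $h(x)\leq x^2$ on $(0,1]$ and that, for fixed $A$ and up to a change of constants,
\begin{equation}\label{middle}
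e^{-cN}\leq b(N,x)\quad\hbox{for $1<x\leq A$.}
\end{equation}

{\bf Step 1: the deficits.} Each of the three conditions provides a moment of some order $q>2p$
(take $q=3p$ under \eqref{h1} or \eqref{h2}). By Lemma \ref{series}, $S(n)\leq CR(n)$ for $n\geq1$.
For $x\in(0,1]$ and $L\geq1$, we have $R(L/h(x))\leq CR(L)x$. Indeed, this is an identity with
$C=1$ if $p\ne d/2$, and it follows from $1+L/h(x)\leq(1+L)(2+1/x)^4$ if $p=d/2$.
Since $R(L)\to0$ as $L\to\infty$, we can fix $L$ such that $2S(L/h(x))<x/4$ for all $x\in(0,1]$.
Lemma \ref{deficit} with $n=L/h(x)$ gives
$$
\P(\cD(\mu,\mu_N)\geq x/4)\leq2e^{-Nh(x)/L}\quad\hbox{for $x\in(0,1]$.}
$$
For $x>1$, this probability is at most $2e^{-Nh(1)/L}$, and by \eqref{gbound} it vanishes when $x$
exceeds some constant $A$. It is thus at most $b(N,x)$, by \eqref{middle}.

\smallskip

{\bf Step 2: the empirical mean.} We check that
\begin{equation}\label{goal}
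\P(U_N\geq x/2)\leq Ce^{-cNx^2}\indiq_{\{x\leq1\}}+b(N,x),
\end{equation}
using Lemma \ref{scalar} with $Y_i=g(X_i)\leq C|X_i|^p$ and $y=x/2$. Under \eqref{h1} or \eqref{h2},
we put $\beta:=\alpha/p$ and fix $\delta>0$ such that
$\E[e^{2\delta Y^\beta}]\leq\cE_{\alpha,\gamma}(\mu)$.

\smallskip

{\it Under \eqref{h1}}, take $\psi(u)=\delta u$ and let $t\to\infty$. The resulting bound
$e^{-cNx^2}+e^{-cNx}$ implies \eqref{goal} for $x\leq A$, for any fixed $A$, by \eqref{middle}.
If now $\delta y^\beta\geq\log\cE_{\alpha,\gamma}(\mu)$, then, since $\beta\geq1$, Jensen's and
Markov's inequalities give
$$
\P(U_N\geq y)\leq\P\Big(\sum_{i=1}^NY_i^\beta\geq Ny^\beta\Big)
\leq\big(\cE_{\alpha,\gamma}(\mu)e^{-2\delta y^\beta}\big)^N\leq e^{-\delta Ny^\beta}.
$$

{\it Under \eqref{h2}}, take $\psi(u)=\delta u^\beta$ and $t=Ny$. The bound is
$e^{-cNx^2}+e^{-\delta t^\beta/2}+CNe^{-2\delta t^\beta}$. We may assume that $Nx^2\geq1$, as
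\eqref{goal} is otherwise trivial. Then $N\leq4t^2$, so the last term is at most
$Ce^{-\delta t^\beta}$. This proves \eqref{goal}, because $Nx^2\geq(Nx)^\beta$ when $x>1$.

\smallskip

{\it Under \eqref{h3}}, let $r:=q/p>2$, and take $\psi(u)=(r-2)\log(1+u)$ and $t=Ny(r-2)/(2r)$.
The bound is $e^{-cNx^2}+(1+t)^{-r}+CNt^{-r}$. This proves \eqref{goal}, because
$e^{-cNx^2}\leq C(Nx)^{-r}$ when $x>1$.
\end{proof}

\end{document}
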